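\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em}
\newcommand{\N}{\mathbb N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\dlim}{\varinjlim}
\newcommand{\m}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
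\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\title[Derived products and compact objects]{Derived products and compact objects on quasi-separated schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We construct quasi-compact quasi-separated schemes $X$ on which
countable products of quasi-coherent sheaves have nonzero derived
functors in every degree. The derived category of $\QCoh(X)$ is not
left complete, has no nonzero compact object, and is not dualizable.
Thus the Roos axiom, left completeness and compact generation, which
hold on quasi-compact semi-separated schemes, all fail in general.
The examples exist over every field and are unions of two affine opens.
One is a square-zero thickening of a regular Noetherian scheme of
dimension two, and another is integral.
The proofs locate the reduced product $V^{\N}/V^{(\N)}$ in the local
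cohomology of an injective sheaf and use its dependence on the vector
space $V$.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a quasi-compact quasi-separated scheme. We write $D(X)$ for
the unbounded derived category of the Grothendieck category $\QCoh(X)$,
and $D_{\mathrm{qc}}(X)$ for the derived category of $\cO_X$-modules
with quasi-coherent cohomology. Put
\[
 d(X)=\sup\Bigl\{q:\ R^q\prod_iF_i\ne0
       \text{ for some family }(F_i)\text{ in }\QCoh(X)\Bigr\}.
\]
The inequality $d(X)\leq\nu$ is the Roos axiom
$\mathrm{AB4}^*\text{-}\nu$ \cite{Roos}.
The category $D(X)$ is left complete if every complex $F$ is the
homotopy limit of its truncations $\tau_{\geq-n}F$. We consider three
questions.
\begin{enumerate}
\item Is $d(X)$ finite?
\item Is $D(X)$ left complete?
\item Is $D(X)$ compactly generated?
\end{enumerate}
All three answers are positive if $X$ is semi-separated, or Noetherian
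of finite Krull dimension. To our knowledge, none was known in general.

We answer all three negatively. Over any field $k$, we obtain $X$ by
doubling a closed subset in the spectrum of an explicit local ring.
One may take $X$ to be a square-zero thickening of a two-dimensional
regular Noetherian scheme, or an integral scheme of dimension four
(Lemma~\ref{lem:examples}). For a vector space $V$, put
$\Red V=V^{\N}/V^{(\N)}$. Theorem~\ref{thm:products} gives sheaves
$\cE_+(V)$, an affine open $U_+$, and embeddings
\[
 \Red^{a+1}V\hookrightarrow
 \Gamma\Bigl(U_+,R^{3a}\prod_{n\geq1}\cE_+(V)\Bigr)
 \qquad(a\geq1\text{ odd}).
\]
It also detects these classes in a single product with unbounded shifts.
Hence $d(X)=\infty$ and $D(X)$ is not left complete
(Corollary~\ref{cor:roos}). Dimension two is the least possible
(Proposition~\ref{prop:dimension-one}).

Hogadi--Xu bounded $d(X)$ by a \v Cech argument and showed that a
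positive answer to (i) gives one to (ii)
\cite[Remark~3.3 and Theorem~1.3]{HX}. Their argument needs affine
intersections. Positselski extended it to Noetherian schemes of finite
Krull dimension \cite[Sections~1 and~2]{Pos}.
The category $D_{\mathrm{qc}}(X)$ always has a compact generator
\cite[Theorem~3.1.1]{BV}, and it agrees with $D(X)$ for semi-separated
or Noetherian $X$; see \cite{BN,HNR}.
Verdier showed that the canonical functor $D(X)\to D_{\mathrm{qc}}(X)$
need not be an equivalence \cite[Expos\'e~II, Appendice~I]{SGA6}, and
Sl\'avik--\v S\v tov\'\i\v cek showed that flat generators exist only
in the semi-separated case \cite{SS}. These results do not decide
(i)--(iii). Negative answers were known for the stack $B\mathbb G_a$
in positive characteristic \cite{Neeman}, \cite[Proposition~3.1]{HNR}.
There they come from infinite cohomological dimension of sheaf
cohomology, which cannot occur on a quasi-compact quasi-separated scheme.

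Our two-dimensional scheme is Verdier's construction, and the test for
left completeness by a sum of shifted objects is Neeman's \cite{Neeman}.
The method of detection comes from Zeng--Dai \cite[Theorem~3.1]{ZD}.
On products of lines with doubled origin, they exhibit a reduced product
inside the top derived product, naturally in the coefficients, by
letting the pole order grow with the index. Their schemes are
semi-separated, so that calculation takes place in one top degree.
We find a reduced product in the local cohomology of an injective sheaf
(Proposition~\ref{prop:reduced}). It gives an extension of degree three
between sheaves supported at the two closed points. Since the
coefficients are arbitrary, this extension can be iterated, and classes
of growing pole order survive every step.

Section~\ref{sec:compact} uses the same calculation as a statement
about functors of $V$. Yoneda's lemma shows that a composite of seven
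compact morphisms in $D(X)$ acts by zero on Koszul cohomology
(Theorem~\ref{thm:compact}). It follows that $D(X)$ has no nonzero
compact object and is not dualizable
(Corollaries~\ref{cor:no-compact} and~\ref{cor:dualizable}).
We do not know whether a normal scheme can have these properties.

\section{Doubled spectra and reduced products}
\label{sec:preliminaries}
Fix a field $k$. We use cochain complexes and put $\N=\{1,2,\ldots\}$.
Sheaves are quasi-coherent, and their products and Ext groups are taken
in the category of quasi-coherent sheaves. Tensor products with vector
spaces are over $k$.

Let $r\geq2$, let $S=k[x_1,\ldots,x_r]_{(x_1,\ldots,x_r)}$, and let
$\m$ be its maximal ideal. Fix an identification of the two injective
hulls of $k$,
\[
 E=H^r_\m(S)\cong\Gamma_\m\Hom_k(S,k).
\]
Then $\Gamma_\m\Hom_k(S,V)=E\otimes V$ for every vector space $V$.
The last three terms of the Koszul complex on $x_1^n,\ldots,x_r^n$
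resolve a module $N_n$:
\begin{equation}\label{eq:resolution}
 0\to\Lambda^rS^r\to\Lambda^{r-1}S^r\to\Lambda^{r-2}S^r\to N_n\to0.
\end{equation}
The term in homological degree $i$ has rank $b_i=\binom r{2-i}$, and
the matrices have entries $0$ and $\pm x_j^n$.
Put $N=\bigoplus_{n\geq1}N_n$, and let $S\ltimes N$ be the trivial
square-zero extension.

Call a local $S$-algebra $B$ \emph{admissible} if it has an ideal $\fc$
such that $x_1$ acts bijectively on $\fc$, the quotient $B/\fc$ is
$S\ltimes N$, and $B\to B/\fc$ splits as a map of $S$-modules.

\begin{lemma}\label{lem:examples}
For $r=2$, the ring $S\ltimes\bigoplus_nS/(x_1^n,x_2^n)$ is admissible.
For $r=3$, there is an admissible domain of dimension four.
\end{lemma}
\begin{proof}
For the first assertion take $\fc=0$.
For $r=3$, the module $N_n$ is the ideal $(x_1^n,x_2^n,x_3^n)$.
Let $A$ be the discrete valuation ring $k(x_1,x_2,x_3,u)[t]_{(t)}$,
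and put
\[
 B=S\oplus\bigoplus_{n\geq1}N_n\,tu^n\oplus t^2A\subseteq A,
 \qquad\fc=t^2A.
\]
This is a subring with the required quotient and splitting.
If $s\in S^\times$ and $a\in B\cap tA$, then
$(s+a)^{-1}\equiv s^{-1}-s^{-2}a$ modulo $\fc$. Hence $B$ is local.
Every nonzero ideal of $B$ contains a power of $\fc$, so the nonzero
primes of $B$ correspond to the primes of $S$. Thus $\dim B=4$.
\end{proof}

From now on $B$ is admissible. Let $X$ be obtained by gluing two copies
$U_+,U_-$ of $\Spec B$ along $W=D(x_1)\cup\cdots\cup D(x_r)$.
It is quasi-compact and quasi-separated, and it is integral if $B$ is a
domain. The same construction for the quotient $S$ of $B$ gives a
regular Noetherian closed subscheme $X_0\subseteq X$. We regard sheaves
and complexes on $X_0$ as objects on $X$ by the exact direct image.

For $\e\in\{+,-\}$, write $j_\e:U_\e\to X$ for the inclusion and
$F_\e=\Gamma(U_\e,F)$. For a $B$-module $M$ one has
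\[
 (j_{\e*}M)_\e=M,\qquad
 (j_{\e*}M)_{-\e}=T(M):=
 \ker\Bigl(\bigoplus_iM_{x_i}\to\bigoplus_{i<j}M_{x_ix_j}\Bigr).
\]
As an $S$-module, $T(M)$ is the $\m$-transform of $M$. Therefore
\cite[Section~2.2]{BS}
\begin{equation}\label{eq:transform}
 H^i_\m(T(M))=0\quad(i\leq1),\qquad
 H^i_\m(T(M))=H^i_\m(M)\quad(i\geq2).
\end{equation}
The functor $j_{\e*}$ preserves injectives, since its left adjoint is
exact. It is exact on sequences that split over $S$.

Let $k_\e=j_{\e*}k$ and $\cE_\e(V)=j_{\e*}(E\otimes V)$.
These sheaves live on $X_0$ and vanish on $U_{-\e}$.
Let $K$ be the Koszul cochain complex of $x_1,\ldots,x_r$ over $S$, in
degrees $0,\ldots,r$. We write $K\otimes F$ for $K\otimes_SF$.
Call a sheaf \emph{negligible} if it is a finite direct sum of sheaves
on each of which some $x_i$ acts bijectively.

\begin{lemma}\label{lem:negligible}
Let $F$ be negligible. Then $K\otimes F$ is acyclic, and restriction
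$\Ext^q_X(L,F)\to\Ext^q_{U_\e}(L,F)$ is bijective for all $L$ and $q$.
If $L|_W\cong\cO_W$, then $\Hom(L,F)\cong\Gamma(W,F)$ and
$\Ext^q_X(L,F)=0$ for $q>0$.
\end{lemma}
\begin{proof}
We may assume that $x_i$ acts bijectively. It is null-homotopic on
$K\otimes F$, which proves acyclicity.
The inclusion $g:D(x_i)\to X$ is affine, and $F=g_*g^*F$.
Since $g_*$ is exact and preserves injectives,
$\Ext^q_X(L,F)=\Ext^q_{D(x_i)}(L,F)$. The same holds on $U_\e$ and on
$W$. Finally, $D(x_i)$ is affine.
\end{proof}

\begin{lemma}\label{lem:splitting}
Restriction to the two charts identifies the objects of $D^+(X_0)$ that
are acyclic on $W\cap X_0$ with pairs of objects of $D^+(S)$ having
$\m$-torsion cohomology. This is an equivalence of categories.
For sheaves $F$ on $X_0$, there is a natural isomorphism
\begin{equation}\label{eq:formality}
 K\otimes F\cong
 \bigoplus_{\e}\bigoplus_{i=0}^rk_\e[-i]\otimes\Ext^i_S(k,F_\e)
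\end{equation}
in $D(X_0)$, and hence in $D(X)$.
\end{lemma}
\begin{proof}
Let $\mathcal T$ be the category of $\m$-torsion $S$-modules. The sheaves
on $X_0$ vanishing on $W\cap X_0$ form $\mathcal T\times\mathcal T$.
Every torsion module embeds in some $E\otimes V$. This module is
injective over $S$, and $\cE_\e(V)$ is injective in $\QCoh(X_0)$.
By \cite[Proposition~I.4.8]{RD}, both categories in the statement are
therefore $D^+(\mathcal T)\times D^+(\mathcal T)$.

For an injective resolution $I^\bullet$ of the $S$-module $F_\e$, the
complex $K\otimes F_\e$ is naturally isomorphic in $D(S)$ to
$\Hom_S(k,I^\bullet)$. The latter comes from $D(k)$, where every object
is naturally the sum of its shifted cohomology groups.
The equivalence now gives \eqref{eq:formality}.
\end{proof}

For a vector space $V$, put $M(V)=\Hom_k(N,V)$ and
\[
\begin{aligned}
 \cI_\e(V)&=j_{\e*}\Hom_k(S,V),&
 \cM_\e(V)&=j_{\e*}M(V),\\
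 \cJ'_\e(V)&=j_{\e*}\Hom_k(B/\fc,V),&\qquad
 \cJ_\e(V)&=j_{\e*}\Hom_k(B,V).
\end{aligned}
\]
The first two sheaves live on $X_0$, and $\cJ_\e(V)$ is injective in
$\QCoh(X)$. The $S$-linear decomposition $B=S\oplus N\oplus\fc$ gives
exact sequences, natural in $V$,
\begin{gather}
 0\to\cI_\e(V)\to\cJ'_\e(V)\to\cM_\e(V)\to0,\label{eq:first}\\
 0\to\cJ'_\e(V)\to\cJ_\e(V)\to j_{\e*}\Hom_k(\fc,V)\to0.\label{eq:second}
\end{gather}
The last term of \eqref{eq:second} is negligible.
The injective $S$-module $\Hom_k(S,V)$ is the direct sum of
$E\otimes V$ and of injective hulls of modules $S/\mathfrak p$ with
$\mathfrak p\ne\m$. Each such $\mathfrak p$ omits some $x_i$. Hence
\begin{equation}\label{eq:hull}
 \cI_\e(V)=\cE_\e(V)\oplus(\text{a negligible sheaf}).
\end{equation}

\begin{proposition}\label{prop:reduced}
There are isomorphisms, natural in $V$,
\[
 H^2_\m(M(V))\cong E\otimes\Red V,\qquad
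 \Ext^i_S(k,M(V))\cong(V^{\N})^{b_i}\quad(0\leq i\leq2).
\]
Both $H^i_\m(M(V))$ and $\Ext^i_S(k,M(V))$ vanish for $i>2$. Moreover,
\begin{equation}\label{eq:other-chart}
\begin{gathered}
 \mathbf R\Gamma_\m T(M(V))\cong(E\otimes\Red V)[-2],\\
 \mathbf R\!\Hom_S(k,T(M(V)))\cong(\Red V)[-2].
\end{gathered}
\end{equation}
\end{proposition}
\begin{proof}
Apply $\Hom_k(-,V)$ to \eqref{eq:resolution} and take the product over
$n$. This gives an injective resolution $I^0\to I^1\to I^2$ of the
$S$-module $M(V)$, with $I^i=\Hom_k(S,V^{\N})^{b_i}$.
On the $n$th factor, the differentials have entries $0$ and $\pm x_j^n$.
They vanish on socles, which computes the Ext groups.

We have $\Gamma_\m I^i=(E\otimes V^{\N})^{b_i}$.
An element of this module is killed by one power of $\m$, so its
differential has only finitely many nonzero coordinates.
Thus the terms $(E\otimes V^{(\N)})^{b_i}$ form a subcomplex, and the
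quotient has terms $(E\otimes\Red V)^{b_i}$ and zero differential.
The subcomplex computes $\bigoplus_n\Ext^i_S(N_n,E\otimes V)$, which is
zero for $i>0$. Since $b_2=1$, this computes $H^i_\m(M(V))$ for $i\geq2$.

The first formula in \eqref{eq:other-chart} follows from
\eqref{eq:transform}. For the second, apply $\mathbf R\!\Hom_S(k,-)$,
which is unchanged by $\mathbf R\Gamma_\m$.
\end{proof}

\section{Derived products in unbounded degrees}
\label{sec:products}
For $m\geq1$, let $Q_m$ be the $B$-module with generators
$z_1,\ldots,z_r$ and relations $x_j^mz_i=x_i^mz_j$.
The map $Q_m\to B$, $z_i\mapsto x_i^m$, is an isomorphism over $W$.
Use it to glue $B$ on $U_+$ and $Q_m$ on $U_-$ to a sheaf $L_m$.
We obtain a morphism $L_m\to\cO_X$ which is an isomorphism on $U_+$.
The maps $z_i\mapsto x_iz_i$ define morphisms $L_{m+1}\to L_m$
over $\cO_X$.

\begin{lemma}\label{lem:test}
For every family $(F_n)$ in $D(X)$, with product taken in $D(X)$,
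\[
 \Gamma\Bigl(U_+,H^0\Bigl(\prod_nF_n\Bigr)\Bigr)
 \cong\dlim_m\prod_n\Hom_{D(X)}(L_m,F_n).
\]
\end{lemma}
\begin{proof}
The group $\Hom_B(Q_m,M)$ consists of the Koszul $1$-cocycles on
$x_1^m,\ldots,x_r^m$. Its colimit over $m$ is $T(M)$.
For a sheaf $F$, one has $T(F_-)=\Gamma(W,F)$, and therefore
\[
 \dlim_m\Hom(L_m,F)
 =F_+\times_{\Gamma(W,F)}\dlim_m\Hom_B(Q_m,F_-)=F_+.
\]
Represent each $F_n$ by a K-injective complex. The termwise product
represents $\prod_nF_n$ \cite[Tag~07D9]{Stacks}. Apply the displayed
identity to its terms and take cohomology. Products and filtered
colimits of abelian groups are exact, so the formula follows.
\end{proof}

\begin{theorem}\label{thm:products}
For every vector space $V$ and every odd $a\geq1$, there is a
$k$-linear embedding
\begin{equation}\label{eq:fixed-degree}
 \Red^{a+1}V\hookrightarrow
 \Gamma\Bigl(U_+,R^{3a}\prod_{n\geq1}\cE_+(V)\Bigr).
\end{equation}
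For the following product in $D(X)$, there is a $k$-linear embedding
\begin{equation}\label{eq:all-degrees}
 \Red k\hookrightarrow
 \Gamma\Bigl(U_+,H^0\Bigl(\prod_{n\geq1}\cE_+(k)[6n-3]\Bigr)\Bigr).
\end{equation}
\end{theorem}
\begin{proof}
\emph{The extension of degree three.}
Fix $\e$ and $V$, and write $\cM=\cM_\e(V)$. Let
\[
 \Omega=\Bigl[\bigoplus_i\cM_{x_i}\to\bigoplus_{i<j}\cM_{x_ix_j}
 \to\cdots\to\cM_{x_1\cdots x_r}\Bigr]
\]
be placed in degrees $0,\ldots,r-1$. The augmented \v Cech complex $Z$
fits into a triangle
\[
 Z\longrightarrow\cM\longrightarrow\Omega\xrightarrow{\ \partial\ }Z[1]
\]
on $X_0$. On each chart, $Z$ computes local cohomology at $\m$.
By \eqref{eq:other-chart} and Lemma~\ref{lem:splitting}, there is a split
monomorphism $\iota:\cE_{-\e}(\Red V)\to Z[2]$. It remains split in
$D(X)$. Define $\theta_{\e,V}$ in $D(X)$ as the composite
\begin{equation}\label{eq:theta}
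 \cE_{-\e}(\Red V)\xrightarrow{\ \iota\ }Z[2]\to\cM[2]
 \to\cI_\e(V)[3]\to\cE_\e(V)[3].
\end{equation}
The third arrow is the boundary of \eqref{eq:first}, and the fourth is
the projection in \eqref{eq:hull}.

\emph{Injectivity on Ext groups.}
Let $L$ be a sheaf. Assume either that $q\geq1$ and $L|_W\cong\cO_W$,
or that $q=0$ and $L|_{U_\e}\cong\cO_{U_\e}$. We claim that
\begin{equation}\label{eq:injective}
 \theta_{\e,V}:\Ext^q_X(L,\cE_{-\e}(\Red V))
 \longrightarrow\Ext^{q+3}_X(L,\cE_\e(V))
\end{equation}
is injective.

The fourth arrow of \eqref{eq:theta} induces an isomorphism by
Lemma~\ref{lem:negligible}. That lemma and \eqref{eq:second} also give
$\Ext^{q+2}_X(L,\cJ'_\e(V))=0$, so the third arrow induces an injection.
Hence a class $\zeta$ in the kernel of \eqref{eq:injective} satisfies
$\iota\zeta=\partial u$ for some $u\in\Hom_{D(X)}(L,\Omega[q+1])$.
The terms of $\Omega$ are negligible. Therefore
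\[
 \Hom_{D(X)}(L,\Omega[q+1])\cong H^{q+1}(\Omega_\e)
 \cong H^{q+2}_\m(M(V)),
\]
and restriction to $U_\e$ is bijective on this group.
For $q\geq1$ the group is zero by Proposition~\ref{prop:reduced}.
For $q=0$, restrict to $U_\e$, where $L$ is free of rank one. There
$\partial$ induces the isomorphism $H^1(\Omega_\e)\to H^2(Z_\e)$.
The class $\iota\zeta$ restricts to zero, since $\cE_{-\e}(\Red V)$
vanishes on $U_\e$. In both cases $u=0$. As $\iota$ is split,
$\zeta=0$.

\emph{Classes of growing pole order.}
For odd $a$, compose shifts of the maps \eqref{eq:theta}, with signs
$\e=+,-,+,\ldots,+$, to obtain
\begin{multline*}
 \theta^{(a)}:\cE_-(\Red^aV)\to\cE_+(\Red^{a-1}V)[3]\\
 \to\cE_-(\Red^{a-2}V)[6]\to\cdots\to\cE_+(V)[3a].
\end{multline*}
The sheaf $L_m$ is trivial on $U_+$. Thus \eqref{eq:injective} applies
with $q=0$ at the first step and with $q\geq3$ at the later steps.
Consequently $\theta^{(a)}$ is injective on $\Hom_{D(X)}(L_m,-)$ for
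every $m$.

Put $e_n=[x_1^{-n}x_2^{-1}\cdots x_r^{-1}]\in E$. For $v\in\Red^aV$,
regard $e_n\otimes v$ as a global section of $\cE_-(\Red^aV)$, and set
\[
 \xi_{a,n}(v)=\theta^{(a)}\circ(e_n\otimes v):
 \cO_X\longrightarrow\cE_+(V)[3a].
\]
The pullback of $e_n\otimes v$ to $L_m$ sends $z_i$ to
$x_i^me_n\otimes v$. It follows that
\begin{equation}\label{eq:pole-order}
 \xi_{a,n}(v)|_{L_m}\ne0
 \quad\Longleftrightarrow\quad v\ne0\text{ and }n>m.
\end{equation}
Given $(v_n)\in(\Red^aV)^{\N}$, the family $(\xi_{a,n}(v_n))_n$ defines
an element of the colimit in Lemma~\ref{lem:test}, with
$F_n=\cE_+(V)[3a]$. By \eqref{eq:pole-order}, this element is zero
exactly when $(v_n)$ has finite support. This proves
\eqref{eq:fixed-degree}.

The right side of \eqref{eq:pole-order} does not involve $a$, so we may
let $a$ vary with $n$. Take $V=k$ and choose
$0\ne v_n\in\Red^{2n-1}k$, for instance by iterating constant sequences.
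Send $(c_n)\in k^{\N}$ to the family $(c_n\xi_{2n-1,n}(v_n))_n$.
Lemma~\ref{lem:test} and \eqref{eq:pole-order} show that the kernel is
$k^{(\N)}$. This proves \eqref{eq:all-degrees}.
\end{proof}

\begin{corollary}\label{cor:roos}
Countable products in $\QCoh(X)$ have nonzero derived functors in every
degree. Thus $d(X)=\infty$, and $\QCoh(X)$ has no generator of finite
projective dimension. The category $D(X)$ is not left complete.
\end{corollary}
\begin{proof}
By dimension shifting, vanishing in one positive degree for all
countable families would imply vanishing in all larger degrees.
This contradicts \eqref{eq:fixed-degree}.
A generator of projective dimension $\nu$ would give $d(X)\leq\nu$;
see \cite[Theorem~1.3]{Roos} or \cite[Proposition~5.1]{ZD}.

Put $F=\bigoplus_{n\geq1}\cE_+(k)[6n-3]$. Its truncations
$\tau_{\geq-m}F$ are the finite partial products, with projections as
transition maps. Their homotopy limit is the product in
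\eqref{eq:all-degrees}. This product has nonzero $H^0$, whereas
$H^0(F)=0$.
\end{proof}

The first ring of Lemma~\ref{lem:examples} gives an example of
dimension two. Questions (i)--(iii) have positive answers in smaller
dimensions, by the following standard observation.

\begin{proposition}\label{prop:dimension-one}
A quasi-compact quasi-separated scheme of dimension at most one is
semi-separated.
\end{proposition}
\begin{proof}
It suffices to show that a quasi-compact open $U\subseteq\Spec A$ is
affine when $\dim A\leq1$. For a prime $\mathfrak p$, the scheme
$U_{\mathfrak p}=U\cap\Spec A_{\mathfrak p}$ is either
$\Spec A_{\mathfrak p}$ or has dimension at most zero. In the second
case its space is profinite, so it is a finite disjoint union of affine
opens. Thus $U_{\mathfrak p}$ is affine, and
$H^1(U,F)_{\mathfrak p}=H^1(U_{\mathfrak p},F)=0$ for every sheaf $F$.
Apply Serre's criterion.
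\end{proof}

\section{Compact morphisms}
\label{sec:compact}
In this section $\Hom$ without a subscript is taken in $D(X)$.
Call $\varphi:P\to P'$ \emph{compact} if, for every morphism
$f:P'\to\bigoplus_iY_i$, the composite $f\varphi$ factors through a
finite subsum. An object is compact exactly when its identity is.
Call a morphism \emph{$s$-compact} if it is a composite of $s$ compact
morphisms. Shifts preserve these notions.

For an object $Y$ and a vector space $V$, we regard
$\Hom(P,Y)\otimes V$ as a subspace of $\Hom(P,Y\otimes V)$.
Precomposition with a compact morphism $P\to P'$ sends
$\Hom(P',Y\otimes V)$ into this subspace.

\begin{lemma}\label{lem:yoneda}
Let $G$ be a vector space. Every linear map $V^{\N}\to G\otimes V$
natural in $V$ depends on only finitely many coordinates.
Every natural linear map $\Red V\to G\otimes V$ is zero.
\end{lemma}
\begin{proof}
Since $V^{\N}=\Hom_k(k^{(\N)},V)$, a natural map corresponds to an
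element of $G\otimes k^{(\N)}$. It therefore has the form
$(v_n)\mapsto\sum_{n\leq s}g_n\otimes v_n$.
If it vanishes on $V^{(\N)}$ for all $V$, then every $g_n$ is zero.
\end{proof}

\begin{lemma}\label{lem:triangle}
Put $Y_\e=\bigoplus_{i=0}^2k_\e^{\oplus b_i}[-i]$ and
$J_\e(V)=K\otimes\cJ_\e(V)$. There is a distinguished triangle,
natural in $V$,
\begin{equation}\label{eq:triangle}
 k_\e\otimes V\xrightarrow{\alpha}J_\e(V)\xrightarrow{\beta}
 (Y_\e\otimes V^{\N})\oplus(k_{-\e}[-2]\otimes\Red V)
 \xrightarrow{\gamma}k_\e[1]\otimes V.
\end{equation}
There is also an isomorphism, natural in $P\in D(X)$ and in $V$,
\begin{equation}\label{eq:representable}
 \Hom(P,J_\e(V))\cong\Hom_k\bigl(H^r(K\otimes P_\e),V\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Tensor \eqref{eq:first} with $K$. The middle term is quasi-isomorphic
to $J_\e(V)$ by \eqref{eq:second} and Lemma~\ref{lem:negligible}.
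By \eqref{eq:hull}, the natural inclusion $\cE_\e(V)\to\cI_\e(V)$
also becomes a quasi-isomorphism. Now \eqref{eq:formality} identifies the first
term with $k_\e\otimes V$. Together with
Proposition~\ref{prop:reduced}, it identifies the third term.

The complex $J_\e(V)$ is a bounded complex of injectives, equal to
$j_{\e*}\Hom_k(K^\vee\otimes_SB,V)$, where $K^\vee=\Hom_S(K,S)$.
Adjunction and $K^\vee\cong K[r]$ give \eqref{eq:representable}.
\end{proof}

\begin{theorem}\label{thm:compact}
Let $\varphi:P\to P'$ be an $s$-compact morphism in $D(X)$.
\begin{enumerate}
\item If $s=2$, then
$\varphi^*:\Hom(P',k_\e[q])\to\Hom(P,k_\e[q])$ has finite rank for all
$\e$ and $q$.
\item If $s=3$, then all these maps are zero.
\item If $s=7$, then $H^q(K\otimes\varphi)=0$ for all $q$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Finite rank.}
Let $P_0\xrightarrow{\varphi_1}P_1\xrightarrow{\varphi_2}P_2$ be
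compact morphisms. Since $k_\e$ is a summand of $Y_\e$ and we may shift,
it suffices to show that $(\varphi_2\varphi_1)^*$ has finite rank on
$\Hom(P_2,Y_\e)$. Write $\beta_1$ for the first component of $\beta$.

By \eqref{eq:representable}, the functor $V\mapsto\Hom(P_1,J_\e(V))$ has
a universal element $\omega:P_1\to J_\e(C)$.
Compactness of $\varphi_1$ gives
$\beta_1\omega\varphi_1\in G\otimes C^{\N}$ for a finite-dimensional
subspace $G\subseteq\Hom(P_0,Y_\e)$. By naturality,
\begin{equation}\label{eq:finite-space}
 \beta_1w\varphi_1\in G\otimes V^{\N}
 \qquad\text{for all }V\text{ and all }w:P_1\to J_\e(V).
\end{equation}

Now let $g:P_2\to Y_\e$. Since $\varphi_2$ is compact, the rule
$v\mapsto\gamma\circ(g\otimes v,0)\circ\varphi_2$ is a natural map
\[
 V^{\N}\longrightarrow\Hom(P_1,k_\e[1])\otimes V.
\]
By Lemma~\ref{lem:yoneda}, it kills some nonzero $v\in k^{\N}$.
The triangle \eqref{eq:triangle} gives $w:P_1\to J_\e(k)$ with
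$\beta w=(g\varphi_2\otimes v,0)$. Then \eqref{eq:finite-space} shows
that $g\varphi_2\varphi_1\in G$. This proves (i).

\emph{Vanishing at the closed points.}
Let $\psi:P_0\to P_1$ be $2$-compact, let $\varphi:P_1\to P_2$ be
compact, and let $g:P_2\to k_{-\e}[-2]$. Since $\e$ is arbitrary and we
may shift, (ii) amounts to $g\varphi\psi=0$.

Write $\bar v\in\Red V$ for the class of $v\in V^{\N}$. The natural map
\[
 \Red V\longrightarrow\Hom(P_1,k_\e[1])\otimes V,\qquad
 \bar v\longmapsto\gamma\circ(0,g\otimes\bar v)\circ\varphi,
\]
is zero by Lemma~\ref{lem:yoneda}. Hence every
$(0,g\varphi\otimes\bar v)$ lifts through $\beta$.
Choosing a lift for the universal element of $V\mapsto V^{\N}$ gives a
natural map
\[
 \lambda:V^{\N}\to\Hom(P_1,J_\e(V)),\qquad
 \beta\lambda(v)=(0,g\varphi\otimes\bar v).
\]
Let $\delta_n\in k^{\N}$ be the $n$th unit vector. Since
$\bar\delta_n=0$, one has $\lambda(\delta_n)=\alpha g_n$ for some
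$g_n:P_1\to k_\e$. By (i), the morphisms $\lambda(\delta_n)\psi$ span a
finite-dimensional space.

Put $C=H^r(K\otimes(P_0)_\e)$. By \eqref{eq:representable} and Yoneda's
lemma, the natural map $v\mapsto\lambda(v)\psi$ is precomposition with
a linear map $\mu:C\to k^{(\N)}$. The $n$th coordinate of $\mu$ is
$\lambda(\delta_n)\psi$. Thus $\mu$ has finite rank, and its image is
supported in a finite set of coordinates. Let $v\in k^{\N}$ be zero on
that set and one elsewhere. Then $\lambda(v)\psi=0$, so
$g\varphi\psi\otimes\bar v=0$. As $\bar v\ne0$, this proves (ii).

\emph{Koszul cohomology.}
Let $w:P'\to J_\e(k)$. The target of $\beta w$ is a direct sum of shifts
of $k_+$ and $k_-$. After precomposition with one compact morphism,
$\beta w$ factors through a finite subsum. By (ii), three further
compact morphisms kill it. The resulting pullback of $w$ factors through
$\alpha:k_\e\to J_\e(k)$, and three more compact morphisms kill it.
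Thus a $7$-compact morphism $\varphi$ acts by zero on
$\Hom(-,J_\e(k))$. By \eqref{eq:representable},
$H^r(K\otimes\varphi)$ is zero on both charts. Shifting proves (iii).
\end{proof}

For the two corollaries, we view $D(X)$ as a stable $\infty$-category.
Cohomology commutes with its filtered colimits, and so does
$\Hom(P,-)$ for a compact object $P$
\cite[Propositions~1.3.5.21 and~1.4.4.1]{HA}.

\begin{corollary}\label{cor:no-compact}
Every compact object of $D(X)$ is zero. In particular, $D(X)$ is not
compactly generated, and there is no triangulated equivalence between
$D(X)$ and $D_{\mathrm{qc}}(X)$.
\end{corollary}
\begin{proof}
Let $P$ be compact. Theorem~\ref{thm:compact}, applied to its identity,
shows that $K\otimes P$ is acyclic.
The truncation maps define a chain map
$P\to\bigoplus_{n\geq0}\tau_{\geq n}P$, because only finitely many
summands are nonzero in each degree. In $D(X)$ it factors through a
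finite subsum, so $H^n(P)=0$ for large $n$.

Suppose $P\ne0$, and let $H=H^t(P)$ be its highest nonzero cohomology
sheaf. It is the filtered union of its subsheaves of finite type
\cite[Tag~01PG]{Stacks}. The morphism $P\to H[-t]$ factors through one
of them, so $H$ is of finite type. On each chart,
\[
 H_\e/\m H_\e=H^{t+r}(K\otimes P_\e)=0.
\]
Since $B$ is local, Nakayama's lemma gives $H=0$, a contradiction.
The last assertion follows because $\cO_X$ is a nonzero compact object
of $D_{\mathrm{qc}}(X)$ \cite[Theorem~3.1.1]{BV}.
\end{proof}

A presentable stable $\infty$-category is dualizable exactly when it is
a retract of a compactly generated one through colimit-preserving
functors \cite[Proposition~D.7.3.1]{SAG}. Such a category may have no
nonzero compact objects; compact morphisms are the usual substitute
\cite[Section~1]{Efimov}.

\begin{corollary}\label{cor:dualizable}
The stable $\infty$-category $D(X)$ is not dualizable.
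\end{corollary}
\begin{proof}
Suppose that $\Phi:D(X)\to\mathcal C$ and $\Psi:\mathcal C\to D(X)$
preserve colimits, that $\Psi\Phi\cong\mathrm{id}$, and that
$\mathcal C$ is compactly generated. For $P\in D(X)$, write $\Phi P$ as
a filtered colimit of compact objects $c_i$. Then $P$ is the colimit of
the $\Psi c_i$.

Each morphism $\Psi c_i\to P$ is compact. Indeed, for a morphism
$P\to\bigoplus_jY_j$, the composite
$c_i\to\Phi P\to\bigoplus_j\Phi Y_j$ factors through a finite subsum,
and we may apply $\Psi$. Hence every class in $H^r(K\otimes P_+)$ lifts
along some compact morphism with target $P$.
Start with $P=\cO_X$ and the class of $1$ in $B/\m B$, and lift seven
times. This contradicts Theorem~\ref{thm:compact}(iii).
\end{proof}

\end{document}
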